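\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newcommand{\ch}{\mathit{ch}}
\newcommand{\eps}{\varepsilon}
\newcommand{\MP}{\mathcal{MP}}

\title{\textbf{A Goldberg--Seymour Theorem for Distance-Two\\ Colouring of Graphs on Surfaces}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Given a set $\Sigma(v)$ of neighbours of each vertex $v$ of a graph, a $\Sigma$-colouring is a proper colouring that repeats no colour on any $\Sigma(v)$. Colourings of squares and cyclic colourings are special cases. For every graph on a fixed surface, and more generally for every graph without a $K_{3,t}$-minor, we determine the number of colours needed up to an additive constant. It is the larger of $\Delta=\max_v|\Sigma(v)|$ and a density $\Gamma$ like the one in the Goldberg--Seymour Theorem. In particular, the chromatic number and the fractional chromatic number of the square of a planar graph differ by at most an absolute constant.

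For list colouring we obtain the bound $\max\{\Delta+\eps k,\Gamma\}+O(1)$ for every $\eps>0$, where $k$ is the largest intersection of two of the sets $\Sigma(v)$. This proves the conjecture of Amini, Esperet and Van den Heuvel that lists of size $\Delta+k+O(1)$ suffice.
\end{abstract}

\section{Introduction}

Graphs in this paper are finite and simple. Multigraphs may have parallel edges, but no loops. We write $\chi$, $\chi_f$ and $\ch$ for the chromatic, fractional chromatic and list chromatic number, and $\chi'$ for the chromatic index. The \emph{square} $G^2$ is obtained from $G$ by joining all pairs of vertices at distance two.

We work in the setting introduced by Amini, Esperet and Van den Heuvel~\cite{AEH}. A \emph{$\Sigma$-system} for a graph $G=(V,E)$ assigns a set $\Sigma(v)\subseteq N(v)$ to each vertex $v$. Two vertices are \emph{$\Sigma$-neighbours} if they are adjacent or lie in a common set $\Sigma(v)$. A \emph{$\Sigma$-colouring} gives different colours to $\Sigma$-neighbours. The corresponding parameters are denoted by $\chi(G;\Sigma)$, $\chi_f(G;\Sigma)$ and $\ch(G;\Sigma)$. We also set
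\[
\Delta(G;\Sigma)=\max_v|\Sigma(v)|
\qquad\text{and}\qquad
k(G;\Sigma)=\max_{u\ne v}|\Sigma(u)\cap\Sigma(v)|,
\]
and abbreviate these to $\Delta$ and $k$.

The main theorem of~\cite{AEH} is that $\ch(G;\Sigma)\le(\frac32+o(1))\Delta$ on every fixed surface. This is an asymptotic counterpart of Shannon's bound on the chromatic index of a multigraph. The authors of~\cite{AEH} suggested that the connection with edge-colouring may go deeper, and proposed a counterpart of Vizing's bound.

\begin{conjecture}[{\cite[Conjecture 5.2]{AEH}}]\label{con}
For each surface $S$ there is a constant $c_S$ such that $\ch(G;\Sigma)\le\Delta+k+c_S$ for every $\Sigma$-system of a graph $G$ embeddable in $S$.
\end{conjecture}

The bounds of Shannon and Vizing describe worst cases. The chromatic index of an individual multigraph is determined, up to one, by its maximum degree and its densest odd set of vertices. This is the Goldberg--Seymour Conjecture, proved by Chen, Jing and Zang~\cite{CJZ}. We show that the same two obstructions govern $\Sigma$-colouring.

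For $W\subseteq V$, let $m(W)$ be the number of vertices that lie in at least two of the sets $\Sigma(w)$, $w\in W$. Define the \emph{density} of the system as
\[
\Gamma=\Gamma(G;\Sigma)=\max\Bigl\{\frac{2m(W)}{|W|-1}\;:\;W\subseteq V,\ |W|\ge3,\ |W|\text{ odd}\Bigr\},
\]
with $\Gamma=0$ if $|V|<3$. When $|W|$ is odd, a colour class contains at most $\frac12(|W|-1)$ of the vertices counted by $m(W)$. Hence
\begin{equation}\label{lower}
\max\{\Delta,\Gamma\}\le\chi_f(G;\Sigma)\le\chi(G;\Sigma)\le\ch(G;\Sigma).
\end{equation}
If $|W|=s+1$, then $2m(W)/s$ is at most both $\Delta+\Delta/s$ and $k(s+1)$. Comparing $ks$ with $\Delta$ gives
\begin{equation}\label{upper}
\Gamma\le\min\{\tfrac32\Delta,\;\Delta+k\}.
\end{equation}

For each surface there is a $t$ such that no graph embeddable in it has a $K_{3,t}$-minor, and we state our results for these larger classes.

\begin{theorem}\label{thlist}
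For every positive integer $t$ and every $\eps>0$ there is a constant $c_{t,\eps}$ such that every $\Sigma$-system of a $K_{3,t}$-minor free graph $G$ satisfies
\[
\ch(G;\Sigma)\le\max\{\Delta+\eps k,\;\Gamma\}+c_{t,\eps}.
\]
\end{theorem}

By~\eqref{upper}, the case $\eps=1$ proves Conjecture~\ref{con}. Without lists we can remove the term $\eps k$, and so match the lower bound~\eqref{lower} for every instance.

\begin{theorem}\label{thchi}
For every positive integer $t$ there is a constant $c_t$ such that every $\Sigma$-system of a $K_{3,t}$-minor free graph $G$ satisfies
\[
\max\{\Delta,\Gamma\}\le\chi(G;\Sigma)\le\max\{\Delta,\Gamma\}+c_t.
\]
\end{theorem}

Section~\ref{seclist} derives Theorem~\ref{thlist} from a structural lemma and a rounding lemma for matchings. Both lemmas are proved in Section~\ref{seclem}. The structural lemma also leads to a short proof of Theorem~\ref{thchi}, given in Section~\ref{secchi}. Section~\ref{secend} compares the method with earlier ones and describes what remains open. First we look at the two classical special cases.

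\subsection{Colouring the Square of Graphs}

Wegner~\cite{Weg} conjectured that $\chi(G^2)\le\lfloor\frac32\Delta\rfloor+1$ for planar graphs of maximum degree $\Delta\ge8$; see~\cite{Cra} for the history. Molloy and Salavatipour~\cite{MS} proved the bound $\lceil\frac53\Delta\rceil+78$. Havet, Van den Heuvel, McDiarmid and Reed~\cite{HHMR} proved $\ch(G^2)\le(\frac32+o(1))\Delta$ for $K_{3,t}$-minor free graphs. Very recently, Lu and Wang~\cite{LW} proved Wegner's Conjecture for large $\Delta$.

These results do not locate $\chi(G^2)$ between $\Delta$ and $\frac32\Delta$ for a given graph. Taking $\Sigma(v)=N(v)$ in our theorems does so. Here $m(W)$ counts the vertices with at least two neighbours in $W$, and $k$ is the largest number of common neighbours of two vertices.

\begin{corollary}
Fix a surface $S$ and $\eps>0$. Every graph $G$ embeddable in $S$ satisfies
\[
\chi(G^2)=\max\{\Delta,\Gamma\}+O(1)=\chi_f(G^2)+O(1)
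\]
and $\ch(G^2)\le\chi(G^2)+\eps k+O(1)$. If $\chi(G^2)\ge(1+\eps)\Delta$, then $\ch(G^2)=\chi(G^2)+O(1)$.
\end{corollary}

Some error term is needed in comparing $\ch(G^2)$ with $\chi(G^2)$, since Hasanvand found planar graphs for which they differ (see~\cite[Section 3.1]{Cra}).

\subsection{Cyclic Colourings of Embedded Graphs}

In a \emph{cyclic colouring} of an embedded graph, vertices on a common face get different colours. Let $\Delta^*$ be the largest number of vertices on a face, and $k^*$ the largest number shared by two faces. Borodin~\cite{Bor} conjectured that $\lfloor\frac32\Delta^*\rfloor$ colours suffice in the plane. Sanders and Zhao~\cite{SZ} proved the bound $\lceil\frac53\Delta^*\rceil$, and the conjecture holds asymptotically by~\cite{AEH}. For plane graphs with $\Delta^*,k^*\ge4$, Borodin, Broersma, Glebov and Van den Heuvel~\cite{BBGH} proved the bound $\Delta^*+3k^*+2$. For subdivisions of 3-connected plane graphs, Jendrol' and Sot\'ak~\cite{JS} gave bounds involving the chromatic index of an associated multigraph.

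As in~\cite{AEH}, insert a new vertex in each face, join it to the vertices of that face, and let these form its $\Sigma$-set. Give the old vertices empty $\Sigma$-sets, and let $\Gamma^*$ be the resulting density.

\begin{corollary}
Fix a surface $S$ and $\eps>0$. Every graph embedded in $S$ has cyclic chromatic number $\max\{\Delta^*,\Gamma^*\}+O(1)$, and cyclic list chromatic number at most $\max\{\Delta^*+\eps k^*,\Gamma^*\}+O(1)$.
\end{corollary}

\section{Proof of Theorem~\ref{thlist}}\label{seclist}

\subsection{The Matching Polytope}\label{secmp}

The \emph{matching polytope} $\MP(F)$ of a graph $F$ is the convex hull of the incidence vectors of its matchings.

\begin{theorem}[Edmonds~\cite{Edm}]\label{edmonds}
Let $\lambda>0$. A non-negative vector $(y_f)_{f\in E(F)}$ lies in $\lambda\,\MP(F)$ if and only if the edges at each vertex have total weight at most $\lambda$, and the edges inside each odd set $W$ have total weight at most $\frac12\lambda(|W|-1)$.
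\end{theorem}

Once the vertex constraints hold, we may ignore odd sets $W$ that contain a leaf of $F$. Indeed, if the neighbour of the leaf is outside $W$, we sum the vertex constraints over the rest of $W$. Otherwise we delete the leaf and its neighbour from $W$, which removes weight at most $\lambda$, and use induction.

Our rounding lemma assigns a matching to every colour, so that each edge receives nearly its share of each of several lists. On edges declared \emph{protected}, the loss is only additive.

\begin{lemma}\label{lemround}
For every positive integer $N$ and every $\eta\in(0,1)$ there is a constant $C_0$ with the following property. Let $F$ be a graph with a set of protected edges, forming components of at most $N$ vertices each. Set $\eta_f=0$ for protected edges and $\eta_f=\eta$ for the others. Let $p\in\MP(F)$, and for each edge $f$ let $L_{f,1},L_{f,2},\ldots$ be finitely many finite sets of colours. Then there is a matching $M_\alpha$ for each colour $\alpha$ such that, for all $f$ and $j$,
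\[
|\{\alpha\in L_{f,j}:f\in M_\alpha\}|\ge(1-\eta_f)\,p_f\,|L_{f,j}|-j-C_0.
\]
\end{lemma}

\subsection{The First Steps}

We shall represent every vertex of $G$ by an edge of a multigraph. An \emph{edge model} of $(G,\Sigma)$ consists of a linear order $<$ on $V$ and a division of $V$ into \emph{single} and \emph{paired} vertices, together with
\begin{itemize}
\item for each single $x$, a vertex $a(x)$ with $x\in\Sigma(a(x))\cup\{a(x)\}$;
\item for each paired $x$, two vertices $a(x)<b(x)$ with $x\in\Sigma(a(x))\cap\Sigma(b(x))$.
\end{itemize}
The model defines a multigraph $H$, whose vertices we call \emph{nodes}. The nodes are the elements of $V$ and a new element $v^*$ for each $v\in V$. A paired vertex $x$ becomes an edge $a(x)b(x)$, and a single vertex $x$ becomes an edge $a(x)a(x)^*$. We identify each vertex of $G$ with its edge of $H$.

The edges at a node $v\in V$ belong to $\Sigma(v)\cup\{v\}$. So edges that meet in $H$ are $\Sigma$-neighbours, and $H$ has maximum degree at most
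\[
D=\Delta+1.
\]
For $W\subseteq V$, the number $e(W)$ of edges of $H$ inside $W$ is at most $m(W)$. Let $J$ be the graph on $V$ that joins those $\Sigma$-neighbours which do not meet in $H$.

The \emph{group} of $v\in V$ is $X_v=\{x:a(x)=v\}$. Groups are ordered by their indices, and we call $y$ \emph{earlier} than $x$ if $a(y)<a(x)$. For $v<u$, the \emph{bundle} $X_{vu}$ is the set of paired vertices with ends $v$ and $u$. Groups have size at most $D$, and bundles at most $k$. Note that if $y$ is earlier than $x$ and they meet in $H$, then $y$ is paired and they meet at $b(y)$.

\begin{lemma}\label{lemstruct}
For every $t$ there is a positive integer $c$ such that every $\Sigma$-system of a $K_{3,t}$-minor free graph has an edge model with the following properties.
\begin{itemize}
\item[(S1)] The earlier $\Sigma$-neighbours of the vertices of any one group lie in at most $c$ groups.
\item[(S2)] For each $u$, at most $c$ of the bundles $X_{vu}$, $v<u$, are non-empty.
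\item[(S3)] The graph $J$ has an orientation with all out-degrees at most $c$.
\item[(S4)] The vertices of any one bundle have at most $c$ earlier $J$-neighbours altogether.
\end{itemize}
\end{lemma}

Fix such a model, and an orientation as in (S3). By (S1) and (S3),
\begin{equation}\label{Jcount}
\text{at most $c(c+1)D\le2c^2D$ edges of $J$ join a given group to earlier groups.}
\end{equation}
Our first observation is that a bounded number of vertices in each group can be set aside.

\begin{lemma}\label{lempost}
Let $Z\subseteq V$ contain at most $z$ vertices of each group. Suppose $V\setminus Z$ can be coloured from any lists of size $K$ so that $\Sigma$-neighbours get different colours. Then $\ch(G;\Sigma)\le K+c'$, where $c'$ depends only on $c$ and $z$.
\end{lemma}

\begin{proof}
Each $y\in Z$ reserves $q=c+(c+1)z+1$ colours of its list. Each $x\notin Z$ discards the colours reserved by its out-neighbours in $J$ and by the vertices it meets in $H$. By (S2), the latter lie in at most $2(c+1)$ groups. So $x$ loses at most $c'=q(c+2(c+1)z)$ colours.

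Colour $V\setminus Z$ from the remaining lists. Then colour $Z$ greedily, group by group, from the reserved colours. When we reach $y$, a $\Sigma$-neighbour holding one of its reserved colours is either an out-neighbour of $y$, or a vertex of $Z$ in the same or an earlier group. There are fewer than $q$ of these.
\end{proof}

From now on, constants may depend on $t$ and $\eps$. We assume $\eps\le1$, and replace $k$ by $\max\{k,1\}$. By (S1), greedy colouring gives $\ch(G;\Sigma)\le(c+1)D$, so we may also assume that $D$ exceeds any given constant. Choose $0<\kappa\le1/(8c^2)$ so small that
\begin{equation}\label{kappa}
\mathrm e\,(1+8cT/\eps)\le\exp\bigl(T/(64c)\bigr)\qquad\text{for all }T\ge1/(8c\kappa).
\end{equation}

\subsection{The Case $k\le\kappa D$}\label{secsmall}

Choose an integer $s$ with $\eps k\le s\le\eps k+O(1)$ such that
\begin{equation}\label{sbound}
s\ge64c^4\qquad\text{and}\qquad s\ge64c\ln(8\mathrm eck).
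\end{equation}
Let $Z$ consist of the vertices with more than $D/(8c)$ earlier $J$-neighbours. By~\eqref{Jcount}, each group has at most $16c^3$ of them. By Lemma~\ref{lempost}, it suffices to colour $V\setminus Z$ from lists $L(x)$ of size $K=D+s+1$. For the rest of this subsection we remove $Z$ from all groups and bundles.

We thin the lists at random. For each $u\in V$, give the non-empty bundles $X_{vu}$ distinct labels from $\{1,\ldots,c\}$. Independently for each $u$ and each colour, choose a uniformly random label. A vertex in $X_{vu}$ keeps the colours whose label at $u$ equals that of its bundle. A single vertex keeps each of its colours independently with probability $1/c$. Write $L'(x)$ for the thinned list.

Set $T=\lceil D/(8ck)\rceil$. A \emph{sample} of $X_v$ is a set of $T$ of its vertices, no two in the same bundle.

\begin{claim}\label{clthin}
The thinning can be chosen so that the following hold for every $v$.
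\begin{itemize}
\item[(a)] Each $x\in X_v$ has $|L'(x)|\ge D/(2c)$.
\item[(b)] For each sample $Q$ of $X_v$ and each set $U$ of at most $D$ colours, $\sum_{x\in Q}|L'(x)\setminus U|>16c^3T$.
\end{itemize}
\end{claim}

\begin{proof}
By Chernoff's bound, (a) fails at $v$ with probability at most $D\exp(-D/(8c))$.

Fix a sample $Q$. The \emph{load} of a set of colours is the number of pairs $(x,\alpha)$ with $x\in Q$, $\alpha\in L(x)$ and $\alpha$ in the set. Each colour has load at most $T$, and the total load is $KT$. Start with one bin for each colour, and merge two bins whenever their combined load is at most $T$. At least $K$ bins remain at the end, and all but at most one have load more than $T/2$. Fix $D+s$ such bins. Any set $U$ as in (b) is disjoint from $s$ of them.

The pairs $(x,\alpha)$ with $x\in Q$ survive the thinning independently. So the number of surviving pairs in $s$ given bins is binomial, with mean at least $sT/(2c)\ge32c^3T$. It is at most $16c^3T$ with probability at most $\exp(-sT/(16c))$. By~\eqref{kappa} and~\eqref{sbound}, the number of choices of $Q$ and the $s$ bins is at most
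\[
\binom DT\binom{D+s}s\le(8\mathrm eck)^T\bigl(\mathrm e(1+8cT/\eps)\bigr)^s\le\exp\bigl(sT/(32c)\bigr).
\]
Thus (b) fails at $v$ with probability at most $\exp(-sT/(32c))\le\exp(-\eps D/(256c^2))$.

By (S2), each group shares random choices with at most $cD$ other groups. Since $D$ is large, the Lov\'asz Local Lemma (see~\cite{MR}) gives the claim.
\end{proof}

Now colour the groups in order. On reaching $X_v$, let $B$ be the set of colours already used on edges at $v$. Then $|B|\le ck$ and $|B|+|X_v|\le D$. Obtain $A(x)$ from $L'(x)$ by removing $B$ and the colours of the earlier $J$-neighbours of $x$. Conflicts with earlier vertices at $b(x)$ are excluded by the thinning. So all we need is a system of distinct representatives for the sets $A(x)$, $x\in X_v$.

Suppose $S\subseteq X_v$ violates Hall's condition. For $x\in S$ we have
\[
|S|>|A(x)|\ge\frac D{2c}-ck-\frac D{8c}\ge\frac D{4c}.
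\]
By~\eqref{Jcount}, more than $D/(8c)$ vertices of $S$ have at most $16c^3$ earlier $J$-neighbours. As bundles have size at most $k$, these vertices include a sample $Q$. The set $U=B\cup\bigcup_{x\in S}A(x)$ has size at most $D$, and $|L'(x)\setminus U|\le16c^3$ for each $x\in Q$. This contradicts Claim~\ref{clthin}(b). Hence $\ch(G;\Sigma)\le\Delta+\eps k+O(1)$ in this case.

\subsection{The Case $k>\kappa D$}

Set $\delta=\eps\kappa$ and $\Lambda=\max\{\Gamma,(1+\delta)D\}$, so that $\Lambda\le\frac32D$. Since $\delta D\le\eps k$, it is enough to prove $\ch(G;\Sigma)\le\Lambda+O(1)$. Let
\[
N=\lceil2/\delta\rceil,\qquad\xi=\delta/(N+1),\qquad\eta=\delta\xi/6.
\]
Take $C_0$ from Lemma~\ref{lemround} for these $N$ and $\eta$; we may assume it is an integer. Put
\[
\mu_0=\lceil(C_0+c+3)/\eta\rceil,\qquad C_1=C_0+c+2c\mu_0+1,\qquad\mu_1=\lceil C_1/\eta\rceil.
\]

\subsubsection{Tight sets}

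For $W\subseteq V$, let $h(W)=\Lambda|W|-2e(W)$. Then $h(W)\ge\Lambda$ whenever $|W|$ is odd. Writing $d$ for degrees and cut sizes in $H[V]$, we have $h(W)=d(W)+\sum_{v\in W}(\Lambda-d(v))$, where each term of the sum is at least $\delta D$. Hence $h(W)\ge\delta D|W|$, and the standard inequalities for cuts give
\begin{align}
h(W\cap W')+h(W\cup W')&\le h(W)+h(W'),\label{sub}\\
h(W\setminus W')+h(W'\setminus W)&\le h(W)+h(W')-2\delta D\,|W\cap W'|.\label{posi}
\end{align}
Call $W$ \emph{tight} if $|W|$ is odd and $h(W)\le\Lambda+\xi D$.

\begin{claim}\label{cltight}
Each component of the hypergraph of tight sets has at most $N$ nodes.
\end{claim}

\begin{proof}
Build up a component by adding tight sets one at a time, each meeting the current union and contributing a new node. We show by induction that the union $W$ of the first $j$ sets is odd and satisfies $h(W)\le\Lambda+j\xi D\le2D$. This gives $j\le|W|\le2/\delta\le N$, as required.

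The case $j=1$ is clear. Let $W'$ be the next set, and note that $(j+1)\xi\le\delta$. If $|W\cap W'|$ were even, both differences would be odd, and~\eqref{posi} would give $2\Lambda\le2\Lambda+\delta D-2\delta D$. So $W\cap W'$ and $W\cup W'$ are odd. Now~\eqref{sub} gives $h(W\cup W')\le\Lambda+(j+1)\xi D\le2D$.
\end{proof}

\subsubsection{Choosing palettes}

A bundle is \emph{protected} if some tight set contains both its ends. An unprotected bundle with fewer than $\mu_0$ vertices is \emph{thin}, and so are its vertices. By (S2), for each $u$ there are at most $c\mu_0$ thin vertices $x$ with $b(x)=u$.

Define a graph $F$ on the nodes of $H$, with a \emph{class} of vertices of $G$ attached to each edge. Each non-empty bundle $X_{vu}$ that is not thin gives an edge $vu$ with class $X_{vu}$; this edge is protected if the bundle is. Each $v\in V$ gives an unprotected \emph{pendant} edge $vv^*$, whose class consists of the single and the thin vertices of $X_v$. The classes partition $V$. Let $\mu_f$ be the size of the class of $f$, and set
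\[
y_f=\begin{cases}
\mu_f&\text{if $f$ is protected},\\
(1+3\eta)(\mu_f+\frac12\delta D)&\text{if $f$ is pendant},\\
(1+3\eta)\mu_f&\text{otherwise}.
\end{cases}
\]

\begin{claim}
The vector $(y_f)$ lies in $\Lambda\,\MP(F)$.
\end{claim}

\begin{proof}
The weight at any node is at most $(1+3\eta)(1+\frac12\delta)D\le\Lambda$. By the remark after Theorem~\ref{edmonds}, it remains to consider odd sets $W\subseteq V$. If $W$ is tight, all edges inside it are protected, so their weight is at most $e(W)\le\frac12\Lambda(|W|-1)$. Otherwise we use $2e(W)\le D|W|\le h(W)/\delta$ to get
\[
\Lambda|W|-2(1+3\eta)e(W)\ge(1-3\eta/\delta)\,h(W)\ge(1-\tfrac12\xi)(\Lambda+\xi D)\ge\Lambda.\qedhere
\]
\end{proof}

Let $K=\lceil\Lambda\rceil+C_1N$. Set $p_f=(y_f+C_1)/K$ for protected $f$, and $p_f=y_f/K$ otherwise. By Claim~\ref{cltight} the protected edges form a union of $N$ matchings, so $p\in\MP(F)$.

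Let $Z$ be the set of single or thin vertices $x$ that have more than $\frac14\delta D$ earlier $\Sigma$-neighbours not incident with the node $a(x)$. Consider all pairs formed by a single or thin vertex of a given group and such a neighbour. At most $2c^2D$ of them are edges of $J$. Every other pair consists of a thin vertex $x$ and an earlier vertex $x'$ with $b(x')=b(x)$. By (S1) there are at most $cD$ choices for $x'$, each with fewer than $\mu_0$ choices for $x$. Hence $Z$ has at most $4(2c^2+c\mu_0)/\delta$ vertices in each group. By Lemma~\ref{lempost}, it suffices to colour $V\setminus Z$ from lists $L(x)$ of size $K$.

Order $V\setminus Z$ group by group. Within each class, number its vertices $1,2,\ldots$ starting from the \emph{last} one, and let $L_{f,j}$ be the list of vertex number $j$ in the class of $f$. At most $\mu_f-j$ vertices of the class precede that vertex. Apply Lemma~\ref{lemround}, and call $A_f=\{\alpha:f\in M_\alpha\}$ the \emph{palette} of $f$. Adjacent edges of $F$ have disjoint palettes.

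Call $f$ \emph{fragile} if it is neither protected nor pendant and $\mu_f<\mu_1$. Such an edge has $\mu_f\ge\mu_0$. Since $(1-\eta)(1+3\eta)\ge1+\eta$, our choice of constants gives
\begin{equation}\label{surplus}
|L_{f,j}\cap A_f|\ge\mu_f-j+
\begin{cases}
\frac12\delta D-C_0&\text{if $f$ is pendant},\\
c+3&\text{if $f$ is fragile},\\
c+2c\mu_0+1&\text{otherwise}.
\end{cases}
\end{equation}
We can shrink each fragile palette to at most $C_2=\mu_1(\mu_1+c+3)$ colours while keeping~\eqref{surplus}.

\subsubsection{Completing the colouring}

Colour $V\setminus Z$ greedily in the chosen order, each vertex taking a colour from its list and from the palette of its class. We impose one further rule:
\begin{quote}
for each fragile edge $f$ and each end $u$ of $f$, at most one thin vertex $x$ with $b(x)=u$ receives a colour from $A_f$.
\end{quote}
Palettes at a node are disjoint, so the rule denies a thin vertex at most $c\mu_0C_2$ colours.

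Suppose we reach $x\in X_v$, which is vertex number $j$ in the class of $f$. Its own class has used at most $\mu_f-j$ colours, and the classes of edges adjacent to $f$ use none from $A_f$. Every other coloured $\Sigma$-neighbour $x'$ of $x$ lies in an earlier group.

If $f=vu$ is not pendant, then $x'$ is a $J$-neighbour of $x$, or a thin vertex with $b(x')\in\{u,v\}$. By (S4) there are at most $c$ of the first kind. There are at most $2c\mu_0$ of the second kind, and if $f$ is fragile at most two of these have a colour from $A_f$. So~\eqref{surplus} leaves a colour for $x$.

If $f$ is pendant, then $x'$ is not incident with $v$, or is a thin vertex with $b(x')=v$. As $x\notin Z$, these vertices and the rule exclude at most $\frac14\delta D+c\mu_0+c\mu_0C_2$ colours. For large $D$ this is less than $\frac12\delta D-C_0$, and again a colour is left. This completes the proof of Theorem~\ref{thlist}.\qed

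\section{Proofs of the Main Lemmas}\label{seclem}

\subsection{Proof of Lemma~\ref{lemstruct}}

Given a linear order on $V$, let $R(v)$ be the set of vertices $z$ for which some walk from $v$ to $z$, of length at most four, has $z$ as its smallest vertex. The minimum of $\max_v|R(v)|$ over all orders is the \emph{weak $4$-colouring number} of Kierstead and Yang~\cite{KY}. It is bounded on every proper minor-closed class; see~\cite{HOQRS} for explicit bounds. So we can fix an order with $|R(v)|\le r$ for all $v$, where $r$ depends only on $t$.

\begin{claim}\label{clspider}
Let $u,v,z$ be distinct. At most $t^3$ common neighbours of $u$ and $v$ are within distance three of $z$ in $G-\{u,v\}$.
\end{claim}

\begin{proof}
In a breadth-first search tree of $G-\{u,v\}$ rooted at $z$, keep only the paths from $z$ to these common neighbours. Suppose a vertex $w$ of the resulting tree has $t$ children. Contracting the subtree of each child gives $t$ vertices adjacent to all of $u,v,w$, and hence a $K_{3,t}$-minor. So the tree has at most $\sum_{i=0}^3(t-1)^i\le t^3$ vertices.
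\end{proof}

A \emph{centre} of $x$ is a vertex $v<x$ with $x\in\Sigma(v)$. Let $a(x)$ be the smallest centre of $x$, or $x$ itself if it has none. Thus $a(x)\le x$, and $a(x)\le w$ whenever $x\in\Sigma(w)$.

Suppose $x$ has at least two centres, the smallest two being $v<u$. Call $x$ \emph{exceptional} if it is within distance three, in $G-\{u,v\}$, of a vertex of $R(v)\setminus\{v\}$. By Claim~\ref{clspider}, each pair $v<u$ has at most $rt^3$ exceptional vertices. If $x$ is not exceptional, we make it paired with $b(x)=u$. All remaining vertices are single. This defines an edge model.

\medskip\noindent
\emph{Properties (S1) and (S2).} Let $x\in X_v$, and let $y$ be an earlier $\Sigma$-neighbour of $x$. There is a walk of length at most four from $v$ to $a(y)$ through $x$ and $y$, whose only other vertex, if any, is some $w$ with $x,y\in\Sigma(w)$. We have $x,w\ge v>a(y)$ and $y\ge a(y)$. Hence
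\begin{equation}\label{reach}
a(y)\in R(v)\setminus\{v\},
\end{equation}
which gives (S1). If $x\in X_{vu}$, the path $uxv$ shows that $v\in R(u)$. This gives (S2).

\medskip
A \emph{guest} of $w$ is a vertex of $\Sigma(w)$ whose edge in $H$ is not incident with $w$. At most $r$ guests of $w$ are smaller than $w$. Every other guest has $w$ as a centre, but not as its smallest one, and its centres below $w$ lie in $R(w)$. If $w$ is its second centre, the guest is exceptional; this accounts for at most $r^2t^3$ guests. Otherwise it is a common neighbour of $w$ and two other vertices of $R(w)$; this accounts for at most $r^2t$ guests. So each $w$ has at most $g=r+2r^2t^3$ guests.

\medskip\noindent
\emph{Property (S3).} Allow an arc from $x$ to $y$ if $y\in R(x)$, or if $y$ is a guest of a centre of $x$. At most $r+rg$ arcs are allowed from each vertex. We check that each edge $xy$ of $J$ is allowed in some direction. This is clear if $xy\in E$, so let $x,y\in\Sigma(w)$. If both are smaller than $w$, the path $xwy$ puts the smaller one in the $R$-set of the larger. If $y<w<x$, then $y$ is a guest of the centre $w$ of $x$. If both are larger than $w$, then $w$ is a centre of both, and one of them is a guest of $w$ because they do not meet in $H$.

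\medskip\noindent
\emph{Property (S4).} Let $y$ be an earlier $J$-neighbour of $x\in X_{vu}$. Suppose $y$ is not $u$, $v$, or a guest of either. Since $x$ and $y$ do not meet in $H$, we have $y\notin\Sigma(u)\cup\Sigma(v)$. So they are joined by a path of length at most two avoiding $u$ and $v$. As $a(y)<v<u$, it follows that $x$ is within distance three of $a(y)$ in $G-\{u,v\}$. By~\eqref{reach}, $x$ is exceptional, a contradiction. Thus there are at most $2g+2$ possibilities for $y$.

\medskip
The lemma follows with $c=r+rg+2g+2$.\qed

\subsection{Proof of Lemma~\ref{lemround}}

We use the Koml\'os Conjecture, recently proved by Guo, Fang and Lu~\cite{GFL}. The constant below comes from the elementary proof of Karingula and Lovett~\cite[Theorem 1.2]{KL}.

\begin{theorem}[\cite{GFL,KL}]\label{komlos}
If $v_1,\ldots,v_n\in\mathbb R^d$ have Euclidean norm at most one, then $\|\sum_i\pm v_i\|_\infty\le36$ for some choice of signs.
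\end{theorem}

The dyadic rounding argument of Lov\'asz, Spencer and Vesztergombi~\cite{LSV} turns this into the form we need.

\begin{claim}\label{clchoice}
Let $Y_1,\ldots,Y_n$ be random vectors in $\mathbb R^d$, each with a finite range of Euclidean diameter at most $\rho$. Then we can choose a value $y_i$ of each $Y_i$ such that $\|\sum_i(y_i-\mathbb EY_i)\|_\infty\le36\rho$.
\end{claim}

\begin{proof}
There are finitely many choices, so by approximation we may assume that each $Y_i$ is uniform on a sequence of $2^s$ values. Pair up the terms of each sequence. Keeping one term of every pair changes the sum of the means by a signed sum of the vectors $2^{-s}(y-y')$, one for each pair $y,y'$. By Theorem~\ref{komlos} this change can be made at most $36\rho2^{-s}$ in every coordinate. Repeat until one term of each sequence remains, and add up the errors.
\end{proof}

We halve sequences of matchings in a similar way. To keep each choice small, we first cut alternating paths into short pieces. This way of merging matchings goes back to Arora, Frieze and Kaplan~\cite{AFK}.

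Choose a sequence of $2^s$ matchings whose average $p'$ satisfies $|p'_f-p_f|\,|L_{f,j}|\le1$ for all $f,j$, and give a copy of it to every colour. For $i=s,\ldots,1$ we pass from $2^i$ matchings per colour to $2^{i-1}$. When each colour has $2^i$ matchings, let
\[
n_i(f,j)=2^{-i}\sum_{\alpha\in L_{f,j}}\bigl(\text{number of matchings of $\alpha$ containing $f$}\bigr).
\]
We apply Claim~\ref{clchoice} to the vector with coordinates $j^{-2/3}n_i(f,j)$. Since $\sum_jj^{-4/3}<4$, changing one matching of one colour on $q$ edges moves this vector by at most $2^{1-i}\sqrt q$ in Euclidean norm.

Set $\ell_i=\lceil2i^2/\eta\rceil$, and pair up the matchings of each colour. For a pair $M,M'$, the components of $M\triangle M'$ are paths and cycles. We perform two steps, each on all pairs of all colours at once.

\medskip\noindent
\emph{Cutting.} Split each component with at least $\ell_i$ unprotected edges into consecutive segments, each containing between $\ell_i$ and $2\ell_i$ unprotected edges. In every segment we delete one unprotected edge from the matching that contains it. A uniformly random choice deletes any given edge with probability at most $1/\ell_i$, and its range has diameter at most $3\cdot2^{-i}$. Fix all these choices by Claim~\ref{clchoice}.

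\medskip\noindent
\emph{Merging.} Every component now has at most $4\ell_i$ unprotected edges. A run of protected edges has length at most $N$, so the component has at most $9\ell_iN$ edges. We form one matching from $M\cap M'$ together with, for each component, either its $M$-edges or its $M'$-edges. If the choices are made by fair coins, the expectation of $n_{i-1}(f,j)$ equals the value of $n_i(f,j)$ after cutting. Each choice has a range of diameter at most $12\cdot2^{-i}\sqrt{\ell_iN}$. Fix these choices by Claim~\ref{clchoice} as well.

\medskip
Together, the two steps give
\[
n_{i-1}(f,j)\ge(1-1/\ell_i)\,n_i(f,j)-540\cdot2^{-i}\sqrt{\ell_iN}\;j^{2/3},
\]
and the factor $1-1/\ell_i$ can be omitted if $f$ is protected. We have $\sum_{i\ge1}1/\ell_i<\eta$, while $A=540\sum_{i\ge1}2^{-i}\sqrt{\ell_iN}$ is finite and depends only on $N$ and $\eta$. Therefore
\[
n_0(f,j)\ge(1-\eta_f)\,p_f\,|L_{f,j}|-1-Aj^{2/3}.
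\]
As $Aj^{2/3}\le j+A^3$, the lemma holds with $C_0=A^3+1$.\qed

\section{Proof of Theorem~\ref{thchi}}\label{secchi}

The lower bound is~\eqref{lower}. For the upper bound we use the following result.

\begin{theorem}[Chen, Jing \& Zang~\cite{CJZ}]\label{gs}
Suppose a multigraph has maximum degree at most $\lambda$, and each odd set $W$ of its vertices spans at most $\frac12\lambda(|W|-1)$ edges. Then its chromatic index is at most $\lambda+1$.
\end{theorem}

Take an edge model as in Lemma~\ref{lemstruct}. By the remark after Theorem~\ref{edmonds}, odd sets containing a node $v^*$ can be ignored, and so $\chi'(H)\le\max\{D,\Gamma\}+1$. It remains to prove that
\begin{equation}\label{transfer}
\chi(G;\Sigma)\le\chi'(H)+O(1).
\end{equation}

Let $\varphi$ be an optimal edge-colouring of $H$, viewed as a colouring of $V$. We construct a partial $\Sigma$-colouring $\psi$ with the same colours, group by group. On reaching $X_v$, call a paired vertex $x\in X_v$ \emph{blocked} if $\psi(y)=\varphi(x)$ for some earlier $\Sigma$-neighbour $y$ of $x$ that is not incident with $v$. The single and the blocked vertices of $X_v$ are \emph{mobile}, and form a set $P_v$.

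Each vertex $x\in X_v\setminus P_v$ proposes the colour $\varphi(x)$. The vertices of $P_v$ propose the colours in $\varphi(P_v)$, according to a bijection to be chosen. A proposal is \emph{rejected} if an earlier $\Sigma$-neighbour already has that colour, and then the vertex stays uncoloured. All other proposals become values of $\psi$. Proposals within a group are distinct, so $\psi$ remains a partial $\Sigma$-colouring.

\begin{claim}\label{clmobile}
Each bundle has at most $q=c2^c$ mobile vertices.
\end{claim}

\begin{proof}
Fix $u$, list the non-empty bundles $X_{vu}$ in increasing order of $v$, and let $q_j$ count the mobile vertices in the $j$-th. A vertex $y$ that blocks a member of this bundle is either one of the at most $c$ vertices in (S4), or belongs to a previous bundle in the list. In the second case $\psi(y)\ne\varphi(y)$, because $\varphi$ is proper at $u$. So $y$ is mobile. Each $y$ blocks at most one member of the bundle, and hence $q_j\le c+q_1+\cdots+q_{j-1}$. This gives $q_j\le c2^{j-1}$, and $j\le c$ by (S2).
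\end{proof}

\begin{claim}\label{clreject}
The bijection can be chosen so that at most $z=2cq+2c^2$ proposals in $X_v$ are rejected.
\end{claim}

\begin{proof}
An earlier vertex incident with $v$ can have a colour from $\varphi(X_v)$ only if it is mobile. By (S2) and Claim~\ref{clmobile}, such vertices cause at most $cq$ rejections.

All other rejections occur in $P_v$, which we may assume is non-empty. Let $Y$ be the set of earlier vertices that are not incident with $v$, have a $\Sigma$-neighbour in $P_v$, and have a colour from $\varphi(P_v)$. No colour is repeated in a group, so (S1) gives $|Y|\le c|P_v|$.

We count the pairs of $\Sigma$-neighbours in $P_v\times Y$. By (S3), at most $c(|P_v|+|Y|)\le2c^2|P_v|$ of them are edges of $J$. Every other pair $(x,y)$ has $b(x)=b(y)$, so by Claim~\ref{clmobile} there are at most $q|Y|\le cq|P_v|$ of those. Under a uniformly random bijection, each pair causes a rejection with probability $1/|P_v|$. Hence some bijection has at most $2c^2+cq$ such rejections.
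\end{proof}

Choose every bijection as in Claim~\ref{clreject}. At the end each group has at most $z$ uncoloured vertices. By (S1) they can be coloured greedily, in the order of the groups, with $(c+1)z$ new colours. This proves~\eqref{transfer} and the theorem.\qed

\section{Concluding Remarks and Discussion}\label{secend}

\subsection{About the Proof}

The idea of reducing to list edge-colouring of a multigraph is due to Havet \emph{et al.}~\cite{HHMR}, and was developed in~\cite{AEH} and~\cite{LW}. Those papers find a multigraph inside a minimal counterexample, colour everything else, and then extend the colouring. During the extension an edge loses colours at both of its ends. That loss is affordable with about $\frac32\Delta$ colours, but not with a number close to $\Delta$. Lemma~\ref{lemstruct} instead represents the whole of $G$ by one multigraph, and controls the conflicts that the multigraph misses. Our protected edges play a role similar to the dense triangles that Lu and Wang treat separately.

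Since $\chi(G;\Sigma)\ge\chi'(H)$, Section~\ref{secchi} shows that $\chi(G;\Sigma)$ is within a constant of the fractional chromatic index of $H$. For fixed $t$, a suitable order of $V$, and hence $H$, can be found in polynomial time~\cite{Dvo}. The fractional chromatic index is also computable in polynomial time~\cite[Chapter 28]{Sch}. So the chromatic number of the square of a planar graph can be approximated in polynomial time to within an additive constant.

The proof of (S1) uses nothing but the bound $r$ on the weak $4$-colouring number. By~\eqref{reach}, greedy colouring therefore gives $\ch(G;\Sigma)\le r(\Delta+1)$ in any proper minor-closed class. This proves \cite[Theorem 5.4]{AEH} without the graph minor structure theorem, as was asked for there.

\subsection{Further Work}

We have not been able to remove the term $\eps k$ from Theorem~\ref{thlist}. It matters only when $k$ is large and $\Gamma<\Delta+\eps k$.

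\begin{conjecture}
For fixed $t$, every $\Sigma$-system of a $K_{3,t}$-minor free graph $G$ satisfies $\ch(G;\Sigma)\le\max\{\Delta,\Gamma\}+O(1)$.
\end{conjecture}

Applied to subdivisions of planar multigraphs, this would give the List Edge-Colouring Conjecture for those multigraphs up to an additive constant.

Our constants are large, so the results do not address the exact conjectures of Wegner and Borodin. It would be interesting to know the best constant in Theorem~\ref{thchi} for planar graphs with large $\Delta$.

Finally, $K_{3,t}$ cannot be replaced by an arbitrary excluded minor, as an example from~\cite{HHMR} shows. Take one vertex for each edge of $K_4$. For each vertex of $K_4$, add $s$ common neighbours of its three edges. The resulting graph has no $K_8$-minor. For $s\ge2$ it has $\Delta=2s$, and hence $\Gamma\le3s$, but its square contains a clique of size $4s$. Any extension to all proper minor-closed classes must therefore account for further obstructions.

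\end{document}
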